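# Spacing of molecular vortices in a rotating atom-molecular Bose-Einstein condensate in a double well: Role of detuning, core shape and barrier height

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine where the molecular vortices lie in a rotating atom-molecular condensate in a double well when the Raman detuning $\epsilon$ is large. The results are proved for stationary solutions of the full coupled Gross-Pitaevskii equations. The two molecular vortices bound to an atomic vortex sit at the foci of an elliptical density contour of the atomic core. Their distance is $2\sqrt{(\kappa^2-1)/\epsilon}+O(1/\epsilon)$, where $\kappa$ is the aspect ratio of the core, so they can merge only if $\kappa-1=O(1/\epsilon)$. For the vortices hidden in a thin, high barrier we obtain the spacing at every ratio of detuning to barrier height. Measured in Josephson phase, it decreases strictly with this ratio and never vanishes. In strongly interacting ground states the angular momentum per molecule tends to $3/2$ times that per atom, although the vortex numbers are in the ratio $2$. The Feynman rule therefore cannot hold for both species, whether or not the molecular vortices overlap.

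## 1 Introduction

Raman photoassociation couples an atomic Bose-Einstein condensate (BEC) coherently to a molecular one [1, 2]. The coupling locks the molecular phase to twice the atomic phase, so an axisymmetric atomic vortex carries a doubly charged molecular vortex [3]. In rotating traps Woo et al. found that this charge splits into two vortices on opposite sides of the atomic one, as in a CO₂ molecule [4]. Liu et al. mapped such lattices numerically against detuning and atom-molecule interaction [5]. Vortex solitons with spin-orbit coupling have been studied more recently [6]. A similar splitting occurs in optical second-harmonic generation, where Lim et al. modelled it by adding a small constant to the square of the fundamental field [7].

In a double well (DW) some vortices are hidden in the barrier. Wen et al. observed that these must be counted to recover the Feynman rule $l_z=N_v/2$ between the angular momentum per particle and the number of vortices [8]. This rule was examined further in [9, 10]. Gupta and Rai Dastidar [11] simulated the atom-molecular BEC in a rotating DW. They reported that increasing the detuning draws the two molecular vortices together until they merge. They also found that the molecules then violate the Feynman rule, and attributed this to the merging. To our knowledge no formula for the spacing has been derived, for either visible or hidden vortices.

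The aim of the present work is to derive such formulas and to decide when merging is possible. The starting point is the familiar adiabatic, or cascading, approximation $\psi_m\approx-\chi\psi_a^2/2\epsilon$ [12, 13]. It puts a double molecular vortex on every atomic vortex, so the spacing is decided entirely by the correction to it. We compute this correction with error bounds. Inside a barrier of height comparable to $\epsilon$ the approximation fails at leading order, and we find the profile that replaces it.

Section 2 gives the model and the estimates used throughout. Sections 3.1 and 3.2 treat the effects of coupling and rotation. Sections 3.3 and 3.4 contain the two spacing laws, which are our main results. Section 4 concludes.

## 2 Theoretical model

We use the model of [11], with lengths in units of $\sqrt{\hbar/2m\omega_\perp}$ and energies in units of $\hbar\omega_\perp$. The factors from the reduction to two dimensions are absorbed in the couplings. For a rotation frequency $0<\Omega<1$ let

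$$A=\tfrac{\Omega}{2}(-y,x),\quad D=\nabla-iA,\quad D_2=\nabla-2iA,$$
$$U=\Lambda r^2,\quad \Lambda=\tfrac14(1-\Omega^2),\quad B=V_0e^{-x^2/2\sigma^2}.$$

The energy in the rotating frame is $E=E_2+E_4+E_c$, where

$$\begin{aligned}
E_2&=\int |D\psi_a|^2+(U+B)|\psi_a|^2+\tfrac12|D_2\psi_m|^2+(2U+B+\epsilon)|\psi_m|^2,\\
E_4&=\int \tfrac g2|\psi_a|^4+\tfrac{\lambda_{mm}}2|\psi_m|^4+\lambda_{am}|\psi_a|^2|\psi_m|^2,\qquad
E_c=\chi\,\mathrm{Re}\int\bar\psi_m\psi_a^2,
\end{aligned}\tag{1}$$

and $\int|\psi_a|^2+2|\psi_m|^2=1$. The molecular trap is that of Eq. (3) of [11], namely $r^2/2$ in these units. Eq. (9) there prints $r^2/8$, which would not confine the molecules for $\Omega>1/2$.

We assume $g=\lambda_{aa}>0$, $\lambda_{mm},\lambda_{am}\ge0$ and $0<\chi\le\sqrt{g\epsilon}$. Thus $\chi$ may be fixed or may grow with $\epsilon$. Put

$$\psi=\psi_a,\qquad \psi_m=-\frac{\chi}{2\epsilon}w,\qquad \Gamma=\frac{\chi^2}{2\epsilon}\le\frac g2 .$$

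The stationary Gross-Pitaevskii (GP) equations with chemical potential $\mu$ become

$$(-D^2+B+p)\psi=\Gamma w\bar\psi,\tag{2}$$
$$(\epsilon+K)w=\epsilon\psi^2,\qquad K=-\tfrac12D_2^2+B+q,\tag{3}$$

with

$$p=U-\mu+g|\psi|^2+\frac{\lambda_{am}\Gamma}{2\epsilon}|w|^2,\qquad q=2U-2\mu+\lambda_{am}|\psi|^2+\frac{\lambda_{mm}\Gamma}{2\epsilon}|w|^2 .$$

We consider two limits.

- **Fixed barrier:** $\epsilon\to\infty$ with $V_0$ and $\sigma$ fixed.
- **Thin barrier:** $V_0=\delta^{-2}$, $\sigma=s\delta$ and $\epsilon=\nu V_0$, where $\delta\to0$ and $s,\nu>0$ are fixed.

A *state* is a smooth, normalized, finite-energy solution of (2) and (3) that tends to zero at infinity and has $\mu\le M$, for a fixed $M>0$. It need not be a ground state or have any symmetry. We always take $\epsilon$ large, and constants $C$ are independent of $\epsilon$, $\chi$, $\delta$ and the state.

Ground states belong to this class. Indeed,

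$$|E_c|\le\tfrac34\epsilon\|\psi_m\|_2^2+\frac{\chi^2}{3\epsilon}\|\psi_a\|_4^4\le\tfrac34(E_2+E_4).$$

Hence $E$ is coercive, and the confining trap ensures that a minimizer exists. It is smooth and decays by elliptic regularity. Also $\mu=E+E_4+E_c/2\le7E$, and an atomic trial function supported in $x>1$ bounds $E$ in both limits.

When differentiating we use the Landau gauge $A=(0,\Omega x)$. It is reached by multiplying $\psi$ by $e^{i\Omega xy/2}$ and $w$ by $e^{i\Omega xy}$, which moves no vortex.

**Lemma 1.** *In both limits $|\psi|,|w|\le Ce^{-r}$, and all $y$-derivatives of $\psi$ and $w$ are uniformly bounded on compact sets. For a fixed barrier, or away from $x=0$ for a thin one, this holds for all derivatives.*

*Proof.* Kato's inequality $\Delta|v|\ge\mathrm{Re}(\bar vD^2v)/|v|$ [14] gives

$$-\Delta|\psi|+(U+g|\psi|^2-\Gamma|w|-\mu)|\psi|\le0,\qquad -\tfrac12\Delta|w|+(\epsilon-2\mu)|w|\le\epsilon|\psi|^2 .$$

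Evaluate these at the maxima, with $\epsilon\ge8M$. The second gives $\|w\|_\infty\le\frac43\|\psi\|_\infty^2$, and the first then gives $g\|\psi\|_\infty^2\le3\mu$. In particular $0<\mu\le M$. Comparison with multiples of $e^{-r}$ gives the decay, first for $\psi$ outside a fixed disc and then for $w$.

Next suppose that $(T+B+z)v=zF_1+F_2$, where $(T,z)$ is $(-D^2,0)$ or $(-\frac12D_2^2,\epsilon)$. Then

$$z\|v\|_2^2+\|\nabla v\|_2^2\le C\big(z\|F_1\|_2^2+\|F_2\|_2^2+\|v\|_2^2\big),\tag{4}$$
$$\|v\|_\infty\le C\big(\|F_1\|_\infty+\|F_2\|_2+\|v\|_2\big),\tag{5}$$

with norms taken on a disc on the left and on a larger disc on the right. For (4), test the equation with $\bar v$ times a squared cutoff. For (5), apply Kato's inequality and the local bound for subsolutions [15, Theorem 8.17] to $(|v|-\|F_1\|_\infty)_+$. Both use only $B\ge0$.

The derivative $\partial_y$ commutes with $T+B$. Suppose the $y$-derivatives up to order $k$ are locally bounded. Applying (4) to the $k$ times differentiated equations gives $\partial_y^{k+1}\psi=O(1)$ and $\partial_y^{k+1}w=O(\sqrt\epsilon)$ locally in $L^2$. Applying (4) to the $k+1$ times differentiated Eq. (3) improves the second bound to $O(1)$. Now (5) bounds first $\partial_y^{k+1}\psi$ and then $\partial_y^{k+1}w$. This completes the induction.

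Where $B$ is uniformly smooth, absorb it into $p$ and $q$. Repeat the induction using also $\partial_x-i\Omega y$ on $\psi$ and $\partial_x-2i\Omega y$ on $w$. These operators commute with $D$ and $D_2$ respectively. ∎

Wherever all derivatives are bounded, (3) gives

$$w=\psi^2+\frac H\epsilon,\qquad H=-Kw=-K\psi^2+O(1/\epsilon),\tag{6}$$

and $H$ is locally bounded together with its derivatives.

## 3 Results and Discussion

### 3.1 Effect of atom-molecule coupling on the vortex lattices

We first justify the known effective interaction [12] in the form needed below.

**Result 1.** *Take a sequence of ground states with $g-\Gamma\to g_*$. Along a subsequence, $\psi$ converges to a normalized minimizer $\psi_*$ of*

$$\mathcal F=\int|D\psi|^2+(U+B)|\psi|^2+\tfrac{g_*}2|\psi|^4 .\tag{7}$$

*For a thin barrier, $B$ is replaced by the condition $\psi=0$ on $x=0$. For a fixed barrier, the molecular winding number is eventually exactly twice the atomic one along any closed curve avoiding the zeros of $\psi_*$.*

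*Proof.* Completing the square gives

$$\epsilon|\psi_m|^2+\chi\,\mathrm{Re}\,\bar\psi_m\psi^2\ge-\Gamma|\psi|^4/2,$$

so $E\ge\mathcal F(\psi)-o(1)$. Also $\|\psi_m\|_2^2=O(1/\epsilon)$ by Lemma 1. The energy bound and the decay give a subsequence that converges weakly in $H^1$ and strongly in $L^2$ and $L^4$. For a thin barrier, $\int B|\psi|^2$ is bounded while $\int B\,dx\to\infty$, which forces the limit to vanish on $x=0$.

Conversely, let $\psi_0$ be normalized and smooth, with compact support that avoids $x=0$ in the thin case. After normalization, the pair $(\psi_0,-\chi\psi_0^2/2\epsilon)$ has energy $\mathcal F(\psi_0)+o(1)$. Lower semicontinuity then shows that $\psi_*$ is a minimizer. The last statement follows from (6). ∎

At large detuning the coupling therefore acts on the atomic lattice only through $g-\chi^2/2\epsilon$, and $\lambda_{am}$ and $\lambda_{mm}$ drop out.

### 3.2 Effect of rotation on the angular momenta and the Feynman rule

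Let $l_a$ and $l_m$ be the mean angular momenta per atom and per molecule. In this subsection the barrier is fixed and we use the original gauge.

**Result 2.** *In the limit of Result 1, with $\rho=|\psi_*|^2$ and $j=\mathrm{Re}\,\bar\psi_*L_z\psi_*$,*

$$l_a\to\int j,\qquad l_m\to\frac{2\int\rho j}{\int\rho^2}.\tag{8}$$

*If then $g_*\to\infty$, these limits satisfy*

$$l_a\sim\frac N3,\qquad l_m\sim\frac{2N}4,\qquad N=\Omega\sqrt{\frac{2g_*}{\pi(1-\Omega^2)}}.\tag{9}$$

*In particular $l_m/l_a\to3/2$.*

*Proof.* Regard $q$ as a given potential. Then $K+2\mu\ge0$ and $w=\epsilon(\epsilon+K)^{-1}\psi^2$. The spectral theorem gives

$$\|(K+2\mu)^{1/2}w\|_2\le\tfrac43\|(K+2\mu)^{1/2}\psi^2\|_2\le C.$$

So $\nabla w$ is bounded in $L^2$, as is $\nabla\psi$. By (6) and Lemma 1, $(1+r)w\to(1+r)\psi_*^2$ and $(1+r)\psi\to(1+r)\psi_*$ in $L^2$. This proves (8).

For (9) we use a standard Thomas-Fermi comparison, as in [16]. Let

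$$R^4=\frac{2g_*}{\pi\Lambda},\qquad \rho_0=\frac{\Lambda}{g_*}(R^2-r^2)_+ .$$

Every normalized $\psi$ satisfies

$$\mathcal F-\tfrac23\Lambda R^2=\int|D\psi|^2+B|\psi|^2+\tfrac{g_*}2(|\psi|^2-\rho_0)^2+\Lambda(r^2-R^2)_+|\psi|^2 .\tag{10}$$

As a trial function take the normalized multiple of

$$R^{-1}b(\mathbf r/R)\sum_{\mathbf n\in\mathbb Z^2}\eta(\mathbf r-\mathbf n)e^{iA(\mathbf n)\cdot\mathbf r}.$$

Here $b$ is a smooth, compactly supported approximation to $[\frac2\pi(1-r^2)_+]^{1/2}$. The smooth cutoff $\eta$ is supported in the unit square and equals 1 on most of it. The kinetic and barrier energies stay bounded as $R\to\infty$. The remaining terms of (10), divided by $R^2$, can be made arbitrarily small by the choice of $b$ and $\eta$. So each term on the right of (10) is $o(R^2)$ for $\psi_*$.

It follows that $R^2\rho(R\mathbf r)\to\frac2\pi(1-r^2)_+$ in $L^2$, and that its second moment outside the unit disc tends to zero. The maximum principle gives $g_*\rho\le2\mathcal F(\psi_*)$, so $\rho\le C/R^2$. Therefore

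$$\int r^2\rho\sim\frac{R^2}3,\qquad \frac{\int r^2\rho^2}{\int\rho^2}\sim\frac{R^2}4,\qquad \frac{\rho}{\int\rho^2}\le C.$$

Finally,

$$j=\tfrac\Omega2r^2\rho+(-y,x)\cdot\mathrm{Im}\,\bar\psi_*D\psi_* .$$

The last term has $L^1$ norm at most $\|r\psi_*\|_2\|D\psi_*\|_2=o(R^2)$. Substitution in (8) gives (9), with $N=\Omega R^2/2$. ∎

Here $N$ is Feynman's vortex density $\Omega/2\pi$ times the area of the cloud, and the atomic value is the usual rigid-body one [17]. The number $N$ increases with $\Omega$ and $\epsilon$ and decreases with $\chi$, as do the vortex counts in [11].

The winding numbers are in the ratio $2$ and the angular momenta in the ratio $3/2$. Hence no rule $l_z=cN_v$ with a common constant $c$ can hold for both species. The cause is that the molecular density is proportional to $\rho^2$, which puts the molecules closer to the axis. Overlap of vortices plays no part in the derivation.

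The values in [11] give $l_m/l_a=1.92$, $1.71$ and $1.63$ at $\epsilon=0$, $2$ and $5$. These detunings are only moderate, but the trend agrees with (9).

### 3.3 Effect of detuning on the CO₂-like structure

Keep the barrier fixed, and let $X$ be an atomic vortex of a state. Let $\alpha\ge\beta$ be the singular values of the Jacobian of $\psi$ at $X$. Rotate the axes about $X$ and multiply $(\psi,w)$ by constant phases $(e^{i\vartheta},e^{2i\vartheta})$ so that

$$\psi=\alpha x'\pm i\beta y'+O(r'^2).$$

To leading order the density contours near $X$ are ellipses of aspect ratio $\kappa=\alpha/\beta$. Their long axis has the direction $\mathbf n$ of $y'$.

**Result 3.** *Let $X$ lie in a fixed compact set and let $\beta\ge\beta_0>0$. There are $r_0,C>0$ such that the following holds for all large $\epsilon$.*

*(a) The disc of radius $r_0$ about $X$ contains molecular vortices whose total charge is twice that of $X$. Each lies within $C/\epsilon$ of one of the points*

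$$X_\pm=X\pm\sqrt{\frac{\kappa^2-1}{\epsilon}}\;\mathbf n .\tag{11}$$

*(b) If $\kappa-1\ge C/\epsilon$, there are exactly two. One lies near each of $X_\pm$, and both have the same unit charge as $X$.*

*(c) The molecular amplitude at the atomic vortex is $|\psi_m(X)|=\dfrac{\chi}{2\epsilon^2}\big[\alpha^2-\beta^2+O(1/\epsilon)\big]$.*

*Proof.* We have $\frac12D_2^2\psi^2=D\psi\cdot D\psi+\psi D^2\psi$, where the dot product involves no conjugation. Since $\psi(X)=0$, Eq. (6) gives

$$H(X)=\nabla\psi\cdot\nabla\psi(X)+O(1/\epsilon)=\alpha^2-\beta^2+O(1/\epsilon).$$

This proves (c).

By Lemma 1 and $\beta\ge\beta_0$, we can use $\zeta=\psi$ as a coordinate on a disc of fixed radius $r_0$, and the inverse map is bounded in $C^2$. On the boundary of this disc $|\psi|^2>|H|/\epsilon$, which gives the total charge. With $c=\sqrt{(\alpha^2-\beta^2)/\epsilon}$, Eq. (6) reads

$$w=(\zeta-ic)(\zeta+ic)+\mathcal E(\zeta),\qquad |\mathcal E|\le C\Big(\frac{|\zeta|}\epsilon+\frac1{\epsilon^2}\Big),\quad|\nabla\mathcal E|\le\frac C\epsilon .\tag{12}$$

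Let $d$ be the smaller of the distances $|\zeta\mp ic|$. The larger is at least $\max(|\zeta|,d)$, so the product in (12) has modulus at least $d(|\zeta|+d)/2$. This exceeds $|\mathcal E|$ whenever $d\ge C_1/\epsilon$, for a suitable $C_1$. All zeros therefore lie in the two discs $|\zeta\mp ic|<C_1/\epsilon$. The points $\zeta=\pm ic$ correspond to the pair $X\pm(c/\beta)\mathbf n+O(1/\epsilon)$, which proves (a).

Under the hypothesis of (b), $c\epsilon$ is as large as we wish. The two discs are then disjoint, and on each boundary $w$ has the same winding number in $\zeta$ as the product, namely 1. Inside each disc the differential of $w$ differs from multiplication by $\pm2ic$ by $O(1/\epsilon)$, which is less than $c$. Thus $w$ is injective there and has exactly one zero, which is simple. ∎

The points (11) are the foci of the contour $\alpha^2x'^2+\beta^2y'^2=\alpha^2/\epsilon$. Its semi-minor axis is $\epsilon^{-1/2}$, which in physical units is $\hbar/\sqrt{2m\epsilon}$. To leading order the three vortices are collinear, the atomic one is in the middle, and their axis is the long axis of the atomic core. The molecular spacing is

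$$d_{mm}=2\sqrt{\frac{\kappa^2-1}\epsilon}+O(1/\epsilon).\tag{13}$$

The coupling, the interactions, the rotation and the trap enter the leading term only through $\kappa$, which can be read from the atomic density. The analogue of the constant offset assumed in [7] is here determined to be $(\alpha^2-\beta^2)/\epsilon$.

At large detuning, complete merging as described in [11] requires $\kappa-1=O(1/\epsilon)$. Otherwise the molecular vortices remain two distinct phase singularities, even when a density plot no longer resolves them.

### 3.4 Effect of detuning on the hidden vortices

Result 3 also applies to hidden vortices, but it takes $\epsilon\to\infty$ at a fixed barrier. We now turn to the thin barrier, where $\nu=\epsilon/V_0$ may have any positive value.

Put $\xi=x/\delta$ and $W=e^{-\xi^2/2s^2}$. Let $f$ solve $f''=Wf$, with $f$ bounded at $-\infty$ and $f'(+\infty)=1$, and let $h(\xi)=f(-\xi)$. Then $f,f'>0$. The Wronskian $J=f'h-fh'=2f(0)f'(0)$ is positive, so $h/f$ decreases strictly from $\infty$ to $0$.

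Let $G_\nu=(-\frac12\partial_\xi^2+W+\nu)^{-1}$, which has a positive kernel, and define

$$P_+=\nu G_\nu f^2,\qquad Q=\nu G_\nu(fh),\qquad P_-=\nu G_\nu h^2 .$$

We show below that for each $\tau>0$ exactly one $\xi$ satisfies $P_-/P_+=\tau^2$. At that point set

$$\Theta_\nu(\tau)=\arccos\frac{Q}{\sqrt{P_+P_-}} .\tag{14}$$

This function depends only on $s$, $\nu$ and $\tau$.

**Result 4.** *Every sequence of states in the thin-barrier limit has a subsequence for which, locally in $C^1$,*

$$\frac{\psi(\delta\xi,y)}\delta\to a_Rf+a_Lh,\qquad \frac{w(\delta\xi,y)}{\delta^2}\to a_R^2P_++2a_Ra_LQ+a_L^2P_- ,\tag{15}$$

*with smooth functions $a_R(y)$ and $a_L(y)$. Let $I$ be a compact interval on which $a_Ra_L\ne0$, and write $a_R/a_L=\tau e^{i\theta}$.*

*(a) For some $x_0>0$, all vortices with $|x|\le x_0$ and $y\in I$ have $x=O(\delta)$. Their $y$-coordinates can accumulate only at roots of*

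$$\theta(y)=\pi\ \ \text{(atoms)},\qquad \theta(y)=\pi\pm\Theta_\nu(\tau(y))\ \ \text{(molecules)},\tag{16}$$

*taken modulo $2\pi$. Each simple root in the interior of $I$ is the limit of exactly one vortex, and this vortex is singly charged.*

*(b) For every $\tau$ we have $0<\Theta_\nu(\tau)<\pi/2$, and $\Theta_\nu(\tau)$ is strictly decreasing in $\nu$. In particular, the distance between hidden atomic and molecular vortices over $I$ stays bounded away from zero.*

*(c) $\Theta_\nu(1)=\pi/2-O(\sqrt\nu)$ as $\nu\to0$, and $\Theta_\nu(1)\sim\dfrac{2f'(0)}{f(0)\sqrt\nu}$ as $\nu\to\infty$.*

The functions $a_R$ and $a_L$ are the slopes of the right and left condensates at the wall, so $\theta$ is the Josephson phase. The proof rests on the following lemma, which is an instance of the variation-diminishing property of one-dimensional Green functions [18].

**Lemma 2.** *Let $F=c_0f^2+c_1fh+c_2h^2\not\equiv0$ be real, and suppose that $G_\nu F$ and its derivative both vanish at some $\xi_0$. Then $c_0c_1<0$ and $c_0G_\nu F\ge0$ everywhere.*

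*Proof.* Let $e_\pm>0$ be the solutions of $\frac12e''=(W+\nu)e$ that decay at $\pm\infty$, normalized by $e_-'e_+-e_-e_+'=2$. Put

$$I_-(\xi)=\int_{-\infty}^\xi e_-F,\qquad I_+(\xi)=\int_\xi^\infty e_+F.$$

Then $G_\nu F=e_+I_-+e_-I_+$, with derivative $e_+'I_-+e_-'I_+$. The hypothesis gives $I_\pm(\xi_0)=0$, so $F$ changes sign on each side of $\xi_0$.

Now $F/f^2$ is a quadratic in the monotone variable $h/f$. It must therefore have two positive roots, which gives $c_0c_1<0$. Suppose $c_0>0$. Then $F$ is negative between its two zeros and positive outside them. Hence $I_+>0$ for $\xi>\xi_0$, and there

$$(G_\nu F/e_+)'=2I_+/e_+^2>0.$$

So $G_\nu F>0$ for $\xi>\xi_0$. The other side is treated in the same way. ∎

*Proof of Result 4.*

*Step 1: the atomic profile.* By Lemma 1, Eq. (2) reads $\psi_{xx}-B\psi=S_a$, where $S_a$ and its $y$-derivatives are locally bounded.

The solution of the homogeneous equation with Cauchy data $(0,1)$ at $\eta$ is $[f(\xi)h(\eta)-h(\xi)f(\eta)]/J$. For $0\le\eta\le\xi$ its slope is at most $1+f(0)/J$, and the same bound holds for $\xi\le\eta\le0$. Variation of constants from $x=0$ therefore gives, for $u=\psi(\delta\xi,y)/\delta$ and $|\xi|\le1/\delta$,

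$$u=a_R^\delta f+a_L^\delta h+O(\delta\xi^2).\tag{17}$$

The $y$-derivatives of the error obey the same bound, and its $\xi$-derivative is $O(\delta|\xi|)$. Evaluating at $x=\pm1$ shows that $a_R^\delta$, $a_L^\delta$ and their derivatives are locally bounded. A subsequence converges, which gives the first limit in (15).

*Step 2: the molecular profile.* For $v=w(\delta\xi,y)/\delta^2$, Eq. (3) reads

$$(-\tfrac12\partial_\xi^2+W+\nu)v=\nu u^2+S_m,\qquad S_m=\tfrac12(\partial_y-2i\Omega x)^2w-qw .\tag{18}$$

We use the maximum principle on $|\xi|\le1/\delta$. For a large constant $C_0$ and $n=2,3$, the operator in (18) maps $(C_0+\xi^2)^{n/2}$ to at least $\nu/2$ times itself.

The right side of (18), the boundary values and their $y$-derivatives are all $O(1+\xi^2)$. Taking $n=2$ gives $\partial_y^kv=O(1+\xi^2)$, and hence $\partial_y^kS_m=O(\delta^2(1+\xi^2))$.

Now subtract $\nu G_\nu(a_R^\delta f+a_L^\delta h)^2$ from $v$. By (17), the source and the boundary values of the difference are $O(\delta(1+|\xi|^3))$. Taking $n=3$ gives

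$$v=(a_R^\delta)^2P_++2a_R^\delta a_L^\delta Q+(a_L^\delta)^2P_-+O\big(\delta(1+|\xi|^3)\big),\tag{19}$$

and likewise for the $y$-derivatives. Equation (18) then controls the $\xi$-derivative locally. This completes the proof of (15).

*Step 3: the zeros.* The kernel of $\nu G_\nu$ is at most the free kernel $\sqrt{\nu/2}\,e^{-\sqrt{2\nu}|\xi-\eta|}$. Together with the resolvent identity this gives

$$P_+=\xi^2+O(\xi),\qquad Q=O(\xi),\qquad P_-=O(1)\qquad(\xi\to+\infty),$$

and the mirror statements at $-\infty$. By (17) and (19), neither $u$ nor $v$ vanishes for $C\le|\xi|\le x_0/\delta$ and $y\in I$, if $C$ is large and $x_0$ is small.

The ratio $P_-/P_+$ has no critical point. Otherwise $G_\nu(h^2-\tau^2f^2)$ would have a double zero for some $\tau$, contrary to Lemma 2. So the ratio decreases from $\infty$ to $0$, and (14) is well defined. The strict Cauchy-Schwarz inequality gives $0<Q<\sqrt{P_+P_-}$, that is, $0<\Theta_\nu<\pi/2$.

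The limiting atomic profile vanishes exactly when $\theta=\pi$ and $h/f=\tau$. The limiting molecular profile, divided by $a_Ra_L$, is

$$(\tau P_++P_-/\tau)\cos\theta+2Q+i(\tau P_+-P_-/\tau)\sin\theta .\tag{20}$$

This cannot vanish when $\sin\theta=0$, because $\tau P_++P_-/\tau>2Q$. It therefore vanishes exactly when $P_-/P_+=\tau^2$ and $\cos\theta=-\cos\Theta_\nu(\tau)$.

For both species the equation fixing $\xi$ has a nonzero $\xi$-derivative. A zero is thus nondegenerate exactly when the corresponding root of (16) is simple. Convergence in $C^1$ now gives (a).

*Step 4: monotonicity.* Fix $\tau$ and $\nu<\nu'$. Let

$$t=-\tau e^{i\Theta_{\nu'}(\tau)},\qquad Z=tf^2+2fh+h^2/t.$$

By Step 3, $G_{\nu'}Z$ vanishes at some $\xi_0$. Choose a complex number $b\ne0$ with $\mathrm{Re}[b\,(G_{\nu'}Z)'(\xi_0)]=0$. The function $F=\mathrm{Re}(bZ)$ is not identically zero, because $t$ is not real.

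Lemma 2 applies to $F$. After changing the sign of $b$ if necessary, it gives $\mathrm{Re}\,b<0$ and $G_{\nu'}F\ge0$. The resolvent identity then gives

$$G_\nu F=G_{\nu'}F+(\nu'-\nu)G_\nu G_{\nu'}F>0$$

everywhere. Evaluate this at the point where $P_-/P_+=\tau^2$ for the parameter $\nu$. By (20),

$$0<2\,(\mathrm{Re}\,b)\sqrt{P_+P_-}\,\big[\cos\Theta_\nu(\tau)-\cos\Theta_{\nu'}(\tau)\big].$$

Hence $\Theta_{\nu'}(\tau)<\Theta_\nu(\tau)$, which completes (b).

*Step 5: the limits.* For $\tau=1$ the point in (14) is $\xi=0$, so

$$\cos\Theta_\nu(1)=\frac{\int_0^\infty2fh\,e_+}{\int_0^\infty(f^2+h^2)\,e_+}.$$

Normalize $e_+$ so that $e^{\sqrt{2\nu}\,\xi}e_+\to1$ at $+\infty$. Its Volterra equation gives

$$1\le e^{\sqrt{2\nu}\,\xi}e_+\le\exp\Big(2\int_0^\infty\eta W\,d\eta\Big)\qquad(\xi\ge0).$$

As $\nu\to0$ the numerator is therefore $O(\nu^{-1})$, while the denominator is at least a constant times $\nu^{-3/2}$.

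As $\nu\to\infty$, the resolvent expansion gives $\nu G_\nu F=F+(F''/2-WF)/\nu+O(\nu^{-2})$ locally, for $F=f^2$, $fh$ and $h^2$. Hence $P_+P_--Q^2=J^2/\nu+O(\nu^{-2})$, and $\sin\Theta_\nu(1)\sim J/(f(0)^2\sqrt\nu)$. ∎

For ground states the condition $a_Ra_L\ne0$ excludes only a discrete set of $y$. By (17), $a_R$ is the normal derivative of the minimizer $\psi_*$ of Result 1. This minimizer solves an analytic elliptic system with zero data on a straight boundary, so it is analytic up to the wall [19]. If the zeros of $a_R$ accumulated, its Cauchy data would vanish and the right well would be empty. Adding a copy of $\psi_*$ rotated by $\pi$ and dividing by $\sqrt2$ would then halve the quartic energy and leave the rest unchanged. This contradicts minimality, and the same argument applies to $a_L$.

The law (16) is simplest for states symmetric under $x\to-x$ combined with complex conjugation, for which $\tau\equiv1$. Where $\theta'\ne0$, each full turn of $\theta$ carries exactly one atomic and two molecular hidden vortices, for every $\nu$. For given condensates in the wells, the detuning therefore moves the hidden molecular vortices without changing their number per turn. This is consistent with the nearly constant counts in [11]. If $\theta$ is linear and the atomic vortices are a distance $\ell$ apart, the two molecular vortices around each are separated by

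$$d_{mm}=\frac{\ell}{\pi}\,\Theta_{\epsilon/V_0}(1).\tag{21}$$

As $\epsilon/V_0\to0$ they form an evenly spaced chain of period $\ell/2$, although $\epsilon$ itself is large. They gather into tight CO₂-like triples only for large $\epsilon/V_0$. In that regime (21) agrees with (13), since the profile (15) has aspect ratio $\kappa\sim2f'(0)/(\delta f(0)|\theta'|)$.

## 4 Conclusions

We have derived explicit laws for the control of molecular vortices by the Raman detuning, which was found numerically in [11]. Around an atomic vortex the molecular pair occupies the foci of a core contour and closes as $\epsilon^{-1/2}$. It stays split unless the core is circular to order $1/\epsilon$. In a thin barrier the offset of the pair in Josephson phase decreases strictly with $\epsilon/V_0$ and is positive for every value of this ratio. The molecular deficit in the Feynman rule follows from the narrower molecular cloud, and $l_m/l_a$ tends to $3/2$.

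These results concern stationary states at large detuning. They do not cover the near-resonant regime, where the molecular fraction is large. They also take the aspect ratio $\kappa$ and the wall slopes $a_R,a_L$ from the atomic state rather than computing them. Since $\kappa$ is visible in the atomic density, Eq. (13) can be tested without a fitting parameter.
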